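\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\BrPic}{\mathsf{BrPic}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\TAut}{\mathsf{TAut}}
\DeclareMathOperator{\Out}{\mathsf{Out}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Lie}{\mathsf{Lie}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
\newcommand{\id}{\mathrm{id}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
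\renewcommand{\O}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Gad}{G^{\rm ad}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Autoequivalences for small quantum groups]{Tensor autoequivalences for small quantum groups via the maximal torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Davydov, Etingof and Nikshych that the tensor autoequivalences of the representation category of the small quantum group $\uu_q(\g)$ are all braided and form the group $\Aut(\g)$. The proof needs no lower bound on the order of $q$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed and has characteristic zero. Fix a semisimple Lie algebra $\g$ over $k$, with simply connected group $G$, adjoint group $\Gad$, and group of diagram automorphisms $\Gamma$. Fix a root of unity $q$ whose order $\ell>1$ is odd, prime to the determinant of the Cartan matrix, and prime to $3$ if $\g$ has a summand of type $G_2$. We study the braided tensor category $\C=\Rep\uu_q(\g)$ of finite dimensional modules over the small quantum group.

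For simple $\g$, Davydov, Etingof and Nikshych \cite[Theorems 5.4 and 5.6]{DEN} showed that the groups of tensor autoequivalences, of braided autoequivalences, and of invertible module categories of $\C$ are
\begin{equation}\label{main}
\Aut(\C)=\Aut^{\rm br}(\C)\cong\Pic(\C)\cong\Gamma\ltimes\Gad.
\end{equation}
For the last isomorphism they assume that $\ell>N$ if $\g=\mathfrak{sl}_N,\mathfrak{so}_N,\mathfrak{sp}_N$, and that $\ell$ exceeds an unspecified bound if $\g$ is exceptional. The group $\Aut(\C)$ for $\mathfrak{sl}_2$ had been found by Bichon \cite{Bi}. Our goal is to give a direct proof of \eqref{main}. It works for every $\ell$ as in the first paragraph, and so also confirms the expectation stated in \cite[Remark 5.7]{DEN}.

The proof in \cite{DEN} finds the identity component of $\Aut(\C)$ from the cohomology computation of Ginzburg and Kumar \cite{GK}. It finds the other components by classifying the autoequivalences of the category of comodules over the quantum function algebra $\O_q(G)$. For classical groups this is done case by case. In general it is done by specializing the theorems of Neshveyev and Tuset \cite{NT1,NT2} from generic $q$, with the help of a theory of finitely dominated tensor categories. (Etingof and Neshveyev \cite{EN} gave another proof of this step for several exceptional groups, again excluding finitely many $q$.) Finally, a classification of the braidings of $\C$ shows that all autoequivalences are braided.

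We use none of these steps, and we do not classify autoequivalences for $\O_q(G)$. Instead we prove, by a calculation with baby Verma modules, that \emph{the maximal torus of $\Gad$ is its own centralizer in $\Aut(\C)$}. Since every nonzero representation of $\Gad$ has a zero weight, this one fact gives both the identity component and the group of components. All autoequivalences are then braided by inspection.

Several ideas are borrowed. From \cite{DEN} we take the plan of letting the algebraic group $\Aut(\C)$ act on its identity component, and that of lifting an autoequivalence to an equivariantization, where its action on characters can be found; Lemma \ref{char} is a torus analog of an argument in \cite[Section 2.5]{DEN}. Representing the forgetful functor by tensor products of highest and lowest weight modules goes back to Kazhdan and Lusztig \cite{KL}, see also \cite{EK}. Neshveyev and Tuset \cite{NT1,NT2} applied this device, together with the scalars by which a twist acts on products of highest weight vectors, to invariant twists at generic $q$. No result of these papers is used in the proof.

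Section \ref{prel} collects standard facts on $\uu_q(\g)$ and recalls the action of $G$. Section \ref{cent} computes the centralizer of the torus. Section \ref{class} deduces \eqref{main} and the Brauer-Picard group of $\C$.

\section{Preliminaries}\label{prel}

\subsection{The small quantum group}

Let $Q\subset P$ be the root and weight lattices and $\alpha_i$ the simple roots. Short roots have squared length $2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The Hopf algebra $\uu=\uu_q(\g)$ is generated by grouplike elements $K_i$ of order $\ell$ and by elements $e_i,f_i$, with
\begin{gather*}
K_ie_jK_i^{-1}=q^{(\alpha_i,\alpha_j)}e_j,\quad K_if_jK_i^{-1}=q^{-(\alpha_i,\alpha_j)}f_j,\quad [e_i,f_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\\
\Delta(e_i)=e_i\ot K_i+1\ot e_i,\qquad \Delta(f_i)=f_i\ot 1+K_i^{-1}\ot f_i.
\end{gather*}
The $K_i$ form a $\mathbb Z/\ell$-basis of the group $E$ of grouplike elements. Multiplication $\uu^-\ot kE\ot\uu^+\to\uu$ is bijective, where $\uu^+$ and $\uu^-$ are generated by the $e_i$ and the $f_i$ respectively. Both have dimension $\ell^n$, where $n$ is the number of positive roots \cite{Lu1}. The standard $R$-matrix $R$ makes $\uu$ factorizable \cite[XI.6.3]{T}. The group $\Gamma$ acts on $\uu$ by permuting the generators, and preserves $R$.

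The algebra $\uu$ is $Q$-graded, with $\deg e_i=\alpha_i=-\deg f_i$ and $\deg K_i=0$. So the maximal torus $T=\Hom(Q,k^\times)$ of $\Gad$ acts on $\uu$ by Hopf automorphisms. By the assumptions on $\ell$, the matrix $((\alpha_i,\alpha_j))$ is invertible modulo $\ell$. Hence $K\mapsto\Ad K$ identifies $E$ with $\{t\in T: t^\ell=1\}$, and $kE$ is the algebra of functions on $Q/\ell Q$. For $\lambda\in Q$ let $1_\lambda\in kE$ be the delta function of the class of $\lambda$. A vector $v$ in a $\uu$-module has \emph{weight} $\lambda$ if $1_\lambda v=v$. Fix a set $\Lambda\subset Q$ of representatives of $Q/\ell Q$.

\subsection{Graded modules and baby Verma modules}

A \emph{graded module} is a finite dimensional $\uu$-module $V=\bigoplus_{\lambda\in Q}V_\lambda$, graded compatibly with $\uu$, in which vectors of degree $\lambda$ have weight $\lambda$. Equivalently, $V$ has an algebraic action of $T$ which extends that of $E$ and satisfies $t(xv)=t(x)\,tv$ for $x\in\uu$. Its character is $\ch V=\sum_\lambda(\dim V_\lambda)z^\lambda\in\mathbb Z[Q]$.

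The baby Verma module $M^+_\lambda$ is the universal module generated by a vector $v_\lambda^+$ of weight $\lambda$ killed by all $e_i$. Using the $f_i$ instead, we get $M^-_\lambda$ and $v^-_\lambda$. The module $M_\lambda^\pm$ is free of rank one over $\uu^\mp$. We grade it by $\deg v^\pm_\lambda=\lambda$; without the grading it depends only on $\lambda$ modulo $\ell Q$. Each $M^+_\lambda$ has a unique simple graded quotient, and all simple graded modules arise so. They have distinct highest degrees, so their characters are linearly independent.

We need one more standard fact: $\uu$ has a simple module $\St$ of dimension $\ell^n$, the Steinberg module (see \cite{APW} and \cite[Section 9]{Ne2}). Every simple module is a quotient of some $M^+_\kappa$ and of some $M^-_{\kappa'}$. Comparing dimensions, we get isomorphisms of $\uu$-modules
\begin{equation}\label{st}
M^+_\kappa\cong\St\cong M^-_{\kappa'}\qquad\text{for some }\kappa,\kappa'\in Q.
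\end{equation}

\begin{lemma}\label{free}
\begin{enumerate}
\item[(i)] For any $X\in\C$, the subspace $v^+_\lambda\ot X$ generates $M^+_\lambda\ot X$.
\item[(ii)] The map $\uu1_{\lambda+\mu}\to M^+_\lambda\ot M^-_\mu$, $x\mapsto x(v^+_\lambda\ot v^-_\mu)$, is an isomorphism. Hence $\bigoplus_{\lambda\in\Lambda}M^+_\lambda\ot M^-_\mu$ is freely generated over $\uu$ by $\sum_{\lambda\in\Lambda}v^+_\lambda\ot v^-_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a submodule contains $m\ot X$ for a weight vector $m$, then it contains $f_im\ot X$, by the formula for $\Delta(f_i)$. This gives (i). Since $e_i(v^+_\lambda\ot y)=v^+_\lambda\ot e_iy$, the image of the map in (ii) contains $v^+_\lambda\ot M^-_\mu$. So the map is onto by (i), and both sides have dimension $\ell^{2n}$.
\end{proof}

\subsection{Twisted automorphisms}

A \emph{twisted automorphism} of $\uu$ \cite{Da} is a pair $F=(\varphi,J)$, where $\varphi$ is an algebra automorphism and $J\in\uu\ot\uu$ is invertible, such that $(\eps\ot\id)(J)=(\id\ot\eps)(J)=1$ and
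\begin{align}
\Delta(\varphi(x))\,J&=J\,(\varphi\ot\varphi)(\Delta(x)),\qquad x\in\uu,\label{int}\\
(\Delta\ot\id)(J)\,(J\ot1)&=(\id\ot\Delta)(J)\,(1\ot J).\label{coc}
\end{align}
These conditions say that $J$ is a tensor structure on the pullback functor $\varphi^*:\C\to\C$. The resulting tensor functor is braided if and only if $RJ=J_{21}(\varphi\ot\varphi)(R)$.

Every tensor autoequivalence is isomorphic to one of this form. Indeed, it preserves Frobenius-Perron dimensions, which in $\C$ are the usual dimensions \cite[Section 4.5]{EGNO}. So it fixes the isomorphism class of the regular module, in which the projective cover of a simple module $L$ has multiplicity $\dim L$. It therefore commutes, up to isomorphism, with the forgetful functor $\Hom_\uu(\uu,-)$. The endomorphism algebras of this functor and of its external square are $\uu$ and $\uu\ot\uu$, which gives $\varphi$ and $J$. Rescaling $J$ ensures the counit condition.

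Twisted automorphisms form an affine algebraic group $\TAut(\uu)$, with product
\[
(\varphi,J)(\varphi',J')=(\varphi\varphi',\,J\,(\varphi\ot\varphi)(J')).
\]
Let $U=\{b\in\uu^\times:\eps(b)=1\}$. Define homomorphisms from $U$ and $T$ to $\TAut(\uu)$ by
\[
\partial(b)=(\Ad b,\ \Delta(b)(b\ot b)^{-1}),\qquad \tau(t)=(t,1).
\]
By \eqref{int}, we have $F\partial(b)F^{-1}=\partial(\varphi(b))$. An isomorphism between the tensor functors attached to $F$ and $F'$ is an element $b\in U$ with $F'=\partial(b)F$. So, sending $F$ to the inverse of the functor $(\varphi^*,J)$, we identify $\Aut(\C)$ with the affine algebraic group
\[
\A:=\TAut(\uu)/\partial(U).
\]
We have $\partial(b)=\tau(t)$ if and only if $b$ is grouplike and $t=\Ad b$. Hence the homomorphism $T\to\A$ induced by $\tau$ has kernel $E$. Denote its image by $S$. Taking $t=1$, we also see that $\partial$ is injective, and thus a closed embedding, as $k$ has characteristic zero.

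\subsection{The action of $G$}

The action of $G$ on $\C$ comes from the work of Arkhipov and Gaitsgory \cite{AG}; for simple root subgroups it is written in terms of twisted automorphisms in \cite{Ne1}. We recall a construction in order to check the properties that we need. It uses the following standard facts on the quantum Frobenius map, see \cite[Sections 6, 7]{DL}, \cite[III.7]{BG} and \cite[Chapter 32]{Lu2}.
\begin{enumerate}
\item[(a)] $\O(G)$ is a central Hopf subalgebra of $\O_q(G)$. The $\O(G)$-module $\O_q(G)$ is finitely generated and projective, and its fiber at $1\in G$ is the Hopf algebra $\uu^*$.
\item[(b)] An element $s$ of the maximal torus $\Hom(P,k^\times)$ of $G$, acting on comodules through their $P$-gradings, defines a character of $\O_q(G)$. Its restriction to $\O(G)$ is evaluation at $s^\ell$.
\item[(c)] The element $R\in\uu\ot\uu$ also defines a braiding on $\O_q(G)$-comodules.
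\end{enumerate}

\begin{proposition}\label{act}
The group $\A$ contains $\Gad$ as a closed subgroup, which consists of braided autoequivalences and has maximal torus $S$. For $t\in T$, the element $t^\ell\in\Gad$ is the class of $\tau(t)$.
\end{proposition}

\begin{proof}
Let $\uu_g$ be the dual of the fiber of $\O_q(G)$ at $g\in G$. By (a), these spaces form a vector bundle on $G$. They are subcoalgebras of the finite dual of $\O_q(G)$, with $\uu_1=\uu$ and $\uu_g\uu_h\subset\uu_{gh}$.

Call $x\in\uu_g$ a \emph{lift} of $g$ if $\eps(x)=1$ and $x$ has an inverse in $\uu_{g^{-1}}$. For a lift $x$, the formula for $\partial(x)$ defines a twisted automorphism of $\uu$. It is braided, since $R\Delta(x)=\Delta^{\rm op}(x)R$ by (c). Two lifts of $g$ differ by a factor in $U$, so the class $\iota(g)\in\A$ of $\partial(x)$ depends only on $g$. The elements having a lift form a subgroup of $G$, on which $\iota$ is a homomorphism.

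Choose a section $x(g)\in\uu_g$, regular near $1$, with $x(1)=1$ and $\eps(x(g))=1$. For $g$ near $1$ the elements $x(g)x(g^{-1})$ and $x(g^{-1})x(g)$ of $\uu$ are invertible, so $x(g)$ is a lift. As $G$ is connected, $\iota$ is defined on all of $G$. It is regular near $1$, hence everywhere.

By (b), $s$ is a lift of $s^\ell$, and $\partial(s)=\tau(t)$, where $t$ is the image of $s$ in $T$. Thus $\iota(s^\ell)=1$ if and only if $t^\ell=1$, i.e., $s^\ell$ is central in $G$. So the closed normal subgroup $\ker\iota$ meets the maximal torus exactly in the center of $G$, and therefore equals the center.
\end{proof}

\section{Tensor autoequivalences commuting with the maximal torus}\label{cent}

In this section $F=(\varphi,J)$ is a twisted automorphism whose class in $\A$ centralizes $S$. We will show that this class lies in $S$.

\subsection{The action on graded modules}

By assumption, there is a unique regular map $T\to U$, $t\mapsto a_t$, such that
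\begin{equation}\label{at}
F\tau(t)F^{-1}=\partial(a_t)\tau(t).
\end{equation}
Uniqueness gives $a_{st}=a_s\,s(a_t)$. It also gives $\varphi(K)=a_KK$ for $K\in E$, since $\tau(K)=\partial(K)$. The two components of the equation $F\tau(t)=\partial(a_t)\tau(t)F$ read
\[
\varphi(t(x))\,a_t=a_t\,t(\varphi(x)),\qquad J\,(a_t\ot a_t)=\Delta(a_t)\,(t\ot t)(J).
\]
For a graded module $V$, let $\Phi V$ be the module $\varphi^*V$ with the new action of $T$ given by
\[
t*v=a_t\,(tv).
\]
The first three of the four identities above say that $\Phi V$ is a graded module. The fourth says that the module isomorphism $J:\Phi V\ot\Phi W\to\Phi(V\ot W)$ preserves the gradings. The functor $\Phi$ is exact. Since $\eps(a_t)=1$, it fixes the trivial module placed in any degree $\nu\in\ell Q$.

\begin{lemma}\label{char}
One has $\ch\Phi V=\ch V$ for every graded module $V$.
\end{lemma}

\begin{proof}
The characters span a ring $B$ with $\mathbb Z[\ell Q]\subset B\subset\mathbb Z[Q]$. As simple characters are linearly independent, $\ch V\mapsto\ch\Phi V$ defines a ring homomorphism $\psi:B\to B$, which is the identity on $\mathbb Z[\ell Q]$. Inverting the nonzero elements of $\mathbb Z[\ell Q]$ turns our three rings into a tower of finite field extensions. So $\psi$ extends to an embedding of the largest field into its algebraic closure. Since $\psi(z^\lambda)^\ell=z^{\ell\lambda}$, we have $\psi(z^\lambda)=\zeta_\lambda z^\lambda$ for a root of unity $\zeta_\lambda$. Thus $\dim(\Phi V)_\lambda=\zeta_\lambda\dim V_\lambda$. Both dimensions are nonnegative integers, so they are equal.
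\end{proof}

\begin{corollary}\label{verma}
One has $\Phi M^\pm_\lambda\cong M^\pm_\lambda$ as graded modules.
\end{corollary}

\begin{proof}
Let $M=M^\pm_\lambda$. By Lemma \ref{char}, $\lambda$ is the highest (respectively, lowest) degree of $\Phi M$. So there is a graded map $M\to\Phi M$ which is nonzero in degree $\lambda$. Its image is stable under $\uu$ and the new action of $T$, hence also under the old one. So it equals $\Phi N$ for a graded submodule $N\subset M$. By Lemma \ref{char}, $N_\lambda\ne0$, whence $N=M$. Thus the map is onto, and therefore bijective.
\end{proof}

\subsection{Normalization of the twist}

Put $p_\lambda=v^+_\lambda\ot v^-_0\in M^+_\lambda\ot M^-_0$.

\begin{definition}
A twisted automorphism $(\varphi,J)$ is \emph{normalized} if $\varphi$ preserves the grading and fixes $E$ pointwise, $J$ has total degree $0$, and $Jp_\lambda=p_\lambda$ for all $\lambda\in Q$.
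\end{definition}

\begin{proposition}\label{norm}
There is $b\in U$ such that $\partial(b)^{-1}F$ is normalized.
\end{proposition}

\begin{proof}
Let $w^\pm_\lambda\in\Phi M^\pm_\lambda$ be the image of $v^\pm_\lambda$ under the isomorphism of Corollary \ref{verma}. Then $p'_\lambda:=J(w^+_\lambda\ot w^-_0)$ is the image of $p_\lambda$ under the graded isomorphism
\[
M^+_\lambda\ot M^-_0\cong\Phi M^+_\lambda\ot\Phi M^-_0\xrightarrow{\ J\ }\Phi(M^+_\lambda\ot M^-_0).
\]
Pullback by $\varphi$ does not change submodules. So by Lemma \ref{free}(ii), both $\sum_{\lambda\in\Lambda}p_\lambda$ and $\sum_{\lambda\in\Lambda}p'_\lambda$ generate the free module $\bigoplus_{\lambda\in\Lambda}M^+_\lambda\ot M^-_0$ of rank one. Hence there is $b\in\uu^\times$ with $p'_\lambda=bp_\lambda$ for all $\lambda\in\Lambda$. Rescaling $w^-_0$, we may assume that $b\in U$.

The equation $t*p'_\lambda=\lambda(t)p'_\lambda$ means that $a_t\,t(b)\,p_\lambda=bp_\lambda$. Summing over $\lambda\in\Lambda$, we get
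\begin{equation}\label{cob}
a_t\,t(b)=b.
\end{equation}
Let $F'=(\varphi',J')=\partial(b)^{-1}F$. Passing from $F$ to $F'$ in \eqref{at} replaces $a_t$ by $b^{-1}a_t\,t(b)=1$. So, by the identities following \eqref{at}, $\varphi'$ preserves the grading and fixes $E$, and $J'$ has degree $0$.

Since $J'=\Delta(b)^{-1}J(b\ot b)$, we have $J'(b^{-1}w^+_\lambda\ot b^{-1}w^-_0)=p_\lambda$ for $\lambda\in\Lambda$. By \eqref{cob}, $t(b^{-1}w)=b^{-1}(t*w)$ for any vector $w$ of a graded module. So $b^{-1}w^\pm_\lambda$ has degree $\lambda$ in $M^\pm_\lambda$, and is a multiple of $v^\pm_\lambda$. Thus $J'p_\lambda$ is a multiple of $p_\lambda$. To see that the factor is $1$, apply the module map $M^-_0\to k$, $v^-_0\mapsto1$, to the second component, and use $(\id\ot\eps)(J')=1$. Finally, the condition $J'p_\lambda=p_\lambda$ depends only on $\lambda$ modulo $\ell Q$.
\end{proof}

\subsection{Normalized twisted automorphisms}

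The action of $J$ commutes with tensor products of module maps. So a formula for $J$ on a tensor with a factor $v^\pm_\lambda$ remains true if this factor is replaced by any vector of weight $\lambda$ killed by all $e_i$ (respectively, $f_i$). Likewise, by Lemma \ref{free}(ii), a factor $p_\lambda$ may be replaced by any vector of weight $\lambda$.

\begin{lemma}\label{extreme}
Let $(\varphi,J)$ be normalized. There are scalars $\sigma(\lambda,\mu)$ such that for every vector $y$ of weight $\mu$ in any $\uu$-module,
\[
J(v^+_\lambda\ot y)=\sigma(\lambda,\mu)\,v^+_\lambda\ot y,\qquad J(y\ot v^-_0)=y\ot v^-_0.
\]
\end{lemma}

\begin{proof}
Since $J$ has degree $0$, it multiplies $v^+_\lambda\ot v^+_\mu$ by a scalar $\sigma(\lambda,\mu)$. Apply \eqref{coc} to $v^+_\lambda\ot v^+_\mu\ot v^-_0$. The vector $v^+_\lambda\ot v^+_\mu$ is killed by all $e_i$, and $Jp_{\lambda+\mu}=p_{\lambda+\mu}$, so the left side gives $\sigma(\lambda,\mu)\,v^+_\lambda\ot p_\mu$. The right side gives $J(v^+_\lambda\ot p_\mu)$. This proves the first formula.

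Similarly, $J$ multiplies $v^-_0\ot v^-_0$ by a scalar, which is $1$ by the counit condition. Apply \eqref{coc} to $v^+_\mu\ot v^-_0\ot v^-_0$. The left side gives $J(p_\mu\ot v^-_0)$. The right side gives $p_\mu\ot v^-_0$, because $v^-_0\ot v^-_0$ has weight $0$ and is killed by all $f_i$. This proves the second formula.
\end{proof}

\begin{lemma}\label{diag}
Let $(\varphi,J)$ be normalized. Then $\varphi=\Ad b\circ t$ for some $b\in U\cap kE$ and $t\in T$.
\end{lemma}

\begin{proof}
For degree reasons, $\varphi(e_i)v^+_\lambda=0$ and $\varphi(f_i)v^-_0=0$. So \eqref{int}, applied to $p_\lambda$, gives
\[
\varphi(e_i)p_\lambda=J(v^+_\lambda\ot\varphi(e_i)v^-_0),\qquad \varphi(f_i)p_\lambda=J(\varphi(f_i)v^+_\lambda\ot v^-_0).
\]
Again for degree reasons, $\varphi(e_i)v^-_0\in ke_iv^-_0$ and $\varphi(f_i)v^+_\lambda\in kf_iv^+_\lambda$. By Lemma \ref{extreme}, $\varphi(e_i)p_\lambda\in ke_ip_\lambda$ and $\varphi(f_i)p_\lambda\in kf_ip_\lambda$. Hence, by Lemma \ref{free}(ii),
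\[
\varphi(e_i1_\lambda)=c_i(\lambda)\,e_i1_\lambda,\qquad \varphi(1_\lambda f_i)=d_i(\lambda)\,1_\lambda f_i
\]
for some functions $c_i,d_i:Q/\ell Q\to k^\times$. (Recall that $1_\lambda f_i=f_i1_{\lambda+\alpha_i}$.)

The element $[e_i,f_j]1_{\lambda+\alpha_j}$ lies in $kE$, so it equals its image under $\varphi$, which is
\[
\big(c_i(\lambda)d_j(\lambda)\,e_if_j-c_i(\lambda+\alpha_j)d_j(\lambda+\alpha_i)\,f_je_i\big)1_{\lambda+\alpha_j}.
\]
Substituting $e_if_j=f_je_i+[e_i,f_j]$ and using the triangular decomposition, we get
\begin{equation}\label{square}
c_i(\lambda)d_j(\lambda)=c_i(\lambda+\alpha_j)d_j(\lambda+\alpha_i),
\end{equation}
and also $c_i(\lambda)d_i(\lambda)=1$ whenever $q^{2(\alpha_i,\lambda+\alpha_i)}\ne1$. Since $q^{2(\alpha_i,\alpha_i)}\neq1$, the last condition holds for at least one of $\lambda$ and $\lambda+\alpha_i$. By \eqref{square}, $c_id_i$ takes the same value at these two points. So $d_i=c_i^{-1}$ everywhere, and \eqref{square} becomes
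\[
c_i(\lambda)c_j(\lambda+\alpha_i)=c_j(\lambda)c_i(\lambda+\alpha_j).
\]
As the $\alpha_i$ form a basis of $Q$, there is therefore a function $h:Q\to k^\times$ with $h(0)=1$ and $c_i(\lambda)=h(\lambda+\alpha_i)/h(\lambda)$. The $c_i$ are $\ell Q$-periodic, so for $\nu\in\ell Q$ the ratio $h(\lambda+\nu)/h(\lambda)$ does not depend on $\lambda$, and equals $h(\nu)$. In particular, $h|_{\ell Q}$ is a character. Extend it to a character $t\in T$ of $Q$. Then $b=h/t$ is $\ell Q$-periodic and $b(0)=1$, i.e., $b\in U\cap kE$. By construction, $\varphi$ and $\Ad b\circ t$ agree on the generators.
\end{proof}

\begin{theorem}\label{self}
The torus $S$ is its own centralizer in $\A$.
\end{theorem}

\begin{proof}
By Proposition \ref{norm}, we may assume that $F$ is normalized. With $b,t$ as in Lemma \ref{diag}, replace $F$ by
\[
\tau(t)^{-1}\partial(b)^{-1}F=(\id,\ \Delta(b)^{-1}J(b\ot b)).
\]
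This is again normalized, since both $\Delta(b)$ and $b\ot b$ multiply $p_\lambda$ by $b(\lambda)$. So we may assume that $\varphi=\id$, and it suffices to show that $J=1$.

By \eqref{int}, $J$ now commutes with $\Delta(\uu)$. Since $e_i(v^+_\lambda\ot v^-_\mu)=v^+_\lambda\ot e_iv^-_\mu\ne0$, Lemma \ref{extreme} gives $\sigma(\lambda,\mu+\alpha_i)=\sigma(\lambda,\mu)$. Hence $\sigma(\lambda,\mu)=\sigma(\lambda,0)=1$. Thus $J$ fixes $v^+_\lambda\ot X$ pointwise for any $X\in\C$. By Lemma \ref{free}(i), it is the identity on $M^+_\lambda\ot X$.

Now let \eqref{coc} act on $M^+_\lambda\ot\St\ot X$. Since $\St\cong M^+_\kappa$ by \eqref{st}, the three operators $J\ot1$, $1\ot J$ and $(\id\ot\Delta)(J)$ are the identity. Hence so is the fourth, i.e., $J$ is the identity on $(M^+_\lambda\ot\St)\ot X$. But we also have $\St\cong M^-_{\kappa'}$, so $\bigoplus_{\lambda\in\Lambda}M^+_\lambda\ot\St$ is the regular module, by Lemma \ref{free}(ii). Taking $X=\uu$, we get $J=1$.
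\end{proof}

\section{The group of tensor autoequivalences of $\Rep\uu_q(\g)$}\label{class}

\subsection{The classification}

\begin{theorem}\label{thm}
For all $\g$ and $q$ as in the first paragraph of the introduction,
\[
\Aut(\Rep\uu_q(\g))=\Aut^{\rm br}(\Rep\uu_q(\g))\cong\Aut(\g)=\Gamma\ltimes\Gad.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{act}, $\Lie\A/\g$ is a representation of $\Gad$. The space $(\Lie\A)^S$ is the Lie algebra of the centralizer of $S$, so by Theorem \ref{self} it equals $\Lie S\subset\g$. Hence $0$ is not a weight of $\Lie\A/\g$. But $0$ is a weight of every irreducible representation of $\Gad$, because the highest weight lies in the root lattice. So $\Lie\A=\g$, and $\Gad$ is the identity component of $\A$.

Conjugation now defines a homomorphism $\A\to\Aut(\Gad)=\Aut(\g)$. By Theorem \ref{self}, its kernel lies in $S$, hence in the center of $\Gad$, which is trivial. The subgroup $\Gad$ maps onto the inner automorphisms. For $\gamma\in\Gamma$, the twisted automorphism $(\gamma,1)$ conjugates $\tau(t)$ to $\tau(\gamma(t))$. So it acts on the maximal torus of $\Gad$ by $\gamma$, and its image in $\Out(\Gad)=\Gamma$ is $\gamma$. Thus $\A\cong\Aut(\g)$, and $\A$ is generated by $\Gad$ and $\Gamma$. Both consist of braided autoequivalences.
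\end{proof}

\subsection{Picard and Brauer-Picard groups}

For a finite tensor category $\mathcal D$ with Drinfeld center $\Z(\mathcal D)$, one has $\BrPic(\mathcal D)\cong\Aut^{\rm br}(\Z(\mathcal D))$. If $\mathcal D$ is braided and factorizable, then $\Pic(\mathcal D)\cong\Aut^{\rm br}(\mathcal D)$. These results are from \cite{ENO} in the semisimple case and from \cite{DN} in general. See \cite[Theorems B and D, and Section 6]{SY} for proofs that close a gap in the nonsemisimple case.

\begin{corollary}\label{bp}
Let $\g$ be simple and $\C=\Rep\uu_q(\g)$. Then
\begin{enumerate}
\item[(i)] $\Pic(\C)\cong\Gamma\ltimes\Gad$;
\item[(ii)] $\BrPic(\C)\cong(\Gamma\ltimes\Gad)\times(\Gamma\ltimes\Gad)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\C$ is factorizable, Theorem \ref{thm} gives (i). Moreover, $\Z(\C)\cong\C\boxtimes\C^{\rm rev}$, where $\C^{\rm rev}$ is $\C$ with the braiding given by $R_{21}^{-1}$. As a tensor category, this is $\Rep\uu_q(\g\oplus\g)$. By Theorem \ref{thm} for $\g\oplus\g$, its group of tensor autoequivalences is $(\Aut(\g)\times\Aut(\g))\rtimes\mathbb Z/2$, where $\mathbb Z/2$ exchanges the factors. The subgroup $\Aut(\g)\times\Aut(\g)$ acts factor by factor, so it preserves the braiding of $\C\boxtimes\C^{\rm rev}$. The exchange does not, since $R_{21}R\ne1$ by factorizability. This gives (ii).
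\end{proof}

\begin{remark}
The computation of $\BrPic(\Rep\uu_q(\mathfrak b))$ for a Borel subalgebra $\mathfrak b\subset\g$ in \cite[Section 5.4]{DEN} uses the lower bound on $\ell$ only through \eqref{main}. By Theorem \ref{thm}, this bound can be dropped there as well.
\end{remark}

\begin{thebibliography}{EGNO}

\bibitem[APW]{APW} H.~H.~Andersen, P.~Polo, K.~Wen,
\emph{Injective modules for quantum algebras},
Amer.\ J.\ Math.\ \textbf{114} (1992), 571--604.

\bibitem[AG]{AG} S.~Arkhipov, D.~Gaitsgory,
\emph{Another realization of the category of modules over the small quantum group},
Adv.\ Math.\ \textbf{173} (2003), 114--143.

\bibitem[Bi]{Bi} J.~Bichon,
\emph{The group of bi-Galois objects over the coordinate algebra of the Frobenius-Lusztig kernel of $SL(2)$},
Glasg.\ Math.\ J.\ \textbf{58} (2016), 727--738.

\bibitem[BG]{BG} K.~Brown, K.~Goodearl,
\emph{Lectures on algebraic quantum groups}, Birkh\"auser (2002).

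\bibitem[Da]{Da} A.~Davydov,
\emph{Twisted automorphisms of Hopf algebras},
in: Noncommutative structures in mathematics and physics (2010), 103--130; arXiv:0708.2757.

\bibitem[DEN]{DEN} A.~Davydov, P.~Etingof, D.~Nikshych,
\emph{Autoequivalences of tensor categories attached to quantum groups at roots of $1$},
in: Lie groups, geometry, and representation theory, Progr.\ Math.\ \textbf{326} (2018), 109--136; arXiv:1703.06543.

\bibitem[DN]{DN} A.~Davydov, D.~Nikshych,
\emph{The Picard crossed module of a braided tensor category},
Algebra Number Theory \textbf{7} (2013), 1365--1403.

\bibitem[DL]{DL} C.~De Concini, V.~Lyubashenko,
\emph{Quantum function algebra at roots of $1$},
Adv.\ Math.\ \textbf{108} (1994), 205--262.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik,
\emph{Tensor categories}, Math.\ Surveys Monogr.\ \textbf{205}, Amer.\ Math.\ Soc.\ (2015).

\bibitem[EK]{EK} P.~Etingof, D.~Kazhdan,
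\emph{Quantization of Lie bialgebras I},
Selecta Math.\ \textbf{2} (1996), 1--41.

\bibitem[EN]{EN} P.~Etingof, S.~Neshveyev,
\emph{Relations in quantized function algebras}, arXiv:1709.01278.

\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych, V.~Ostrik,
\emph{Fusion categories and homotopy theory},
Quantum Topol.\ \textbf{1} (2010), 209--273.

\bibitem[GK]{GK} V.~Ginzburg, S.~Kumar,
\emph{Cohomology of quantum groups at roots of unity},
Duke Math.\ J.\ \textbf{69} (1993), 179--198.

\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig,
\emph{Tensor structures arising from affine Lie algebras III},
J.\ Amer.\ Math.\ Soc.\ \textbf{7} (1994), 335--381.

\bibitem[Lu1]{Lu1} G.~Lusztig,
\emph{Quantum groups at roots of $1$},
Geom.\ Dedicata \textbf{35} (1990), 89--113.

\bibitem[Lu2]{Lu2} G.~Lusztig,
\emph{Introduction to quantum groups}, Birkh\"auser (1993).

\bibitem[Ne1]{Ne1} C.~Negron,
\emph{Small quantum groups associated to Belavin-Drinfeld triples}, arXiv:1701.00283.

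\bibitem[Ne2]{Ne2} C.~Negron,
\emph{Revisiting the Steinberg representation at arbitrary roots of $1$}, arXiv:2306.14453.

\bibitem[NT1]{NT1} S.~Neshveyev, L.~Tuset,
\emph{Symmetric invariant cocycles on the duals of $q$-deformations},
Adv.\ Math.\ \textbf{227} (2011), 146--169.

\bibitem[NT2]{NT2} S.~Neshveyev, L.~Tuset,
\emph{Autoequivalences of the tensor category of $U_q\g$-modules},
Int.\ Math.\ Res.\ Not.\ (2012), no.~15, 3498--3508.

\bibitem[SY]{SY} K.~Shimizu, H.~Yadav,
\emph{Lagrangian algebras and Brauer-Picard groupoids of finite tensor categories}, arXiv:2611.40776.

\bibitem[T]{T} V.~Turaev,
\emph{Quantum invariants of knots and $3$-manifolds}, de Gruyter (1994).

\end{thebibliography}
\end{document}
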